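# Optimal Storage Capacity of the Parametrical Neural Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** With Hebbian interconnections, the parametrical neural network (PNN) with $N$ neurons and $q$ frequencies recalls of order $Nq^2/\ln N$ random patterns without error. We remove the factor $\ln N$ by changing only the interconnections, and we find the exact limit of this improvement. For every $q$ the capacity is $Nq^2/\Delta_q$, where $\Delta_q$ is an explicit Gaussian integral and $\Delta_q\sim2\ln q$. Below this threshold, a polynomial-time learning rule makes every pattern a fixed point that corrects any $\delta N$ errors, for some $\delta>0$. Above it, no interconnections make all the patterns stable. A second rule gives exact recall of linearly many patterns at any fixed noise level that leaves a positive overlap. The same formalism gives the capacity of the Potts-glass network.

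## 1 INTRODUCTION

In ref. [1] Kryzhanovsky, Litinskii and Mikaelyan studied an associative memory whose neurons exchange pulses with one of $q$ frequencies and one of two phases. A neuron adds up its input at each frequency and emits the strongest component. For the version called PNN-II, trained by the Hebb rule, they estimated the storage capacity as

$$p_c=\frac{Nq^2m^2}{2\ln N},\qquad m=(1-2a)(1-b).\tag{1}$$

Here $a$ and $b$ are the probabilities that the phase and the frequency of an input neuron are distorted. Later versions of the model are reviewed in [2].

The case $q=1$ is the Hopfield model. There, error-free Hebbian recall is limited to order $N/\ln N$ patterns [3], and linearly many patterns are recalled if residual errors are accepted [4,5]. Rules of pseudoinverse type reach about $N$ patterns; see [6] for a recent analysis. Higher-order interactions store far more [7], but they require a different network.

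With freely chosen weights, a single binary neuron can be made stable on $2N$ patterns [8–10]. For multistate neurons the corresponding problem was treated by the nonrigorous replica and cavity methods [11,12]. Rigorous high-dimensional results exist for multinomial regression with Gaussian inputs [13]. Recently Barnfield et al. [14] proved the threshold $d^2=2p\ln p$ for a $d\times d$ winner-take-all memory with Gaussian keys and values, which was also predicted in [15]. These results concern a single application of the weights to clean inputs. They do not show that a recurrent network corrects errors.

In the present work we determine the optimal capacity of PNN-II for every $q$. We also prove that, at every load below it, exact recall is possible from a linear number of arbitrarily placed errors. To our knowledge the second statement is new even for $q=1$, where it gives $(2-\varepsilon)N$ attracting patterns. For strong random noise we replace $\ln N$ in Eq. (1) by $\ln(Cq)$, with $C$ independent of $N$ and $q$.

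Section 2 describes the model and the results for PNN-II. Section 3 treats the Potts-glass network, and Section 4 discusses the scope of the results. The proofs are in the Appendix.

## 2 PNN-II

### 2.1 Vector formalism

We use the vector description of [1]. A neuron takes values in
$$\mathcal S=\{\pm e_1,\dots,\pm e_q\}\subset\mathbb R^r,\qquad r=q.$$
The patterns $X^\mu=(x_1^\mu,\dots,x_N^\mu)$, $\mu=1,\dots,p$, have independent components, uniform on $\mathcal S$. The local field is
$$h_i=\sum_{j\ne i}T_{ij}x_j,$$
where the $T_{ij}$ are real $r\times r$ matrices. An updated neuron takes a state $y\in\mathcal S$ that maximizes $y\cdot h_i$. The fields that select $y$ form the cone
$$K_y=\{h:\ (y-y')\cdot h\ge0\ \text{ for all }y'\in\mathcal S\}.$$

A *pass* updates all neurons, either in parallel or in the order $1,\dots,N$. A pattern is *stable* if, at this pattern, every field $h_i$ lies in the interior of $K_{x_i^\mu}$. A stable pattern is *$\delta$-attracting* if every pass started from any state with $k\le\delta N$ errors ends with at most $k/2$ errors. Such a state is restored exactly within $1+\log_2N$ passes.

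The proof of Theorem 1 uses only the following property of the set $\mathcal S$ of unit vectors.

**(S)** A finite group $\Gamma$ of orthogonal matrices permutes $\mathcal S$ transitively, fixes no nonzero vector, and commutes only with scalar matrices.

For PNN-II, $\Gamma$ is the group of signed permutations. By (S), a uniform $y\in\mathcal S$ has mean zero and covariance $I/r$. Also $y$ is interior to $K_y$, and for some $c>0$
$$y\cdot h=\max_{y'\in\mathcal S}y'\cdot h\ge c|h|\qquad(h\in K_y).\tag{2}$$

### 2.2 Storage capacity of PNN-II

Throughout, $q$ is fixed, $N\to\infty$ and $p/N\to\alpha>0$. Let $g$ be a standard Gaussian vector in $\mathbb R^r$, and let $\Pi_D$ denote projection onto a closed convex set $D$. Let $K_y^*=\{u:u\cdot h\ge0\text{ for all }h\in K_y\}$ be the dual cone. By Moreau's decomposition,
$$\Delta:=\mathbb E\,\mathrm{dist}^2(g,K_y)=\mathbb E|\Pi_{K_y^*}g|^2\in(0,r].$$
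This is the statistical dimension of $K_y^*$ [16]. For PNN-II it equals
$$\Delta_q=\mathbb E\min_{t\ge0}\Big[(t-g_1)^2+\sum_{l=2}^q(|g_l|-t)_+^2\Big].\tag{3}$$

**Theorem 1.** *Let $\alpha_c=r^2/\Delta$, so that $\alpha_c=q^2/\Delta_q$ for PNN-II.*

*(i) If $\alpha<\alpha_c$, there are $\delta>0$ and a randomized polynomial-time learning rule such that, with probability tending to one, all $p$ patterns are $\delta$-attracting.*

*(ii) If $\alpha>\alpha_c$, then with probability tending to one no choice of the $T_{ij}$ makes all the patterns stable.*

For $q=1$ the cone is a half-line and $\alpha_c=2$. For $q=2$ it is a quadrant and $\alpha_c=4$. In general, put $t=\sqrt{2\ln q}$ in Eq. (3) and use $\mathbb E(|g_1|-t)_+^2\le e^{-t^2/2}$. This gives
$$\alpha_c\ge\frac{q^2}{2\ln q+2}.$$
For example, $\alpha_c>5000$ when $q=256$.

In the other direction, put $t_0=(1-\varepsilon)\sqrt{2\ln q}$. The bracket in Eq. (3) is at least the smaller of $(t_0-g_1)_+^2$ and $\#\{l\ge2:g_l>t_0+1\}$. The latter exceeds $t_0^2$ with probability tending to one as $q\to\infty$. Hence $\Delta_q\sim2\ln q$, and the optimal capacity for large $q$ is
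$$p_c\sim\frac{Nq^2}{2\ln q}.$$

### 2.3 Noise immunity

Distort each neuron of each pattern independently, as follows. With probability $b$, replace its state by a uniformly chosen state of another frequency ($b=0$ if $q=1$). Then reverse its sign with probability $a$. The distorted state has conditional mean $mx_i^\mu$, with $m$ as in Eq. (1). Assume $m>0$ and put $m_*=\min(m,1/4)$.

**Theorem 2.** *For $0<\varepsilon<1$ there is $C=C(\varepsilon,m)$ with the following property. For every $q\ge1$, at the load*
$$\alpha=(1-\varepsilon)\frac{q^2m_*^2}{2\ln(Cq)},$$
*a randomized polynomial-time rule gives a network in which, with probability tending to one, parallel dynamics restores every pattern exactly from its distorted copy within $2+\log_2N$ passes. All patterns are also $\delta$-attracting, with $\delta=c(\varepsilon)/\ln(Cq)$.*

Smaller loads are covered by adding random patterns. For $m\le1/4$, the capacity exceeds Eq. (1) by the factor $(1-\varepsilon)\ln N/\ln(Cq)$. For larger $m$ the gain is also of order $\ln N$.

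## 3 Potts-glass neural networks

Kanter [17] introduced the Hebbian Potts-glass memory. Löwe and Vermet [18] proved bounds of order $N/\ln N$ for its exact recall. The optimal capacity of one Potts neuron was investigated by Nadal and Rau [11] and by Gerl and Krey [12], the latter also obtaining its large-$q$ behaviour. The prediction of the Potts threshold belongs to that line of work. Our contribution is its proof, together with the attraction property.

The states are the $q\ge2$ vertices of a regular simplex, normalized to unit length in dimension $r=q-1$. The permutation group satisfies (S), so Theorem 1 applies.

**Corollary.** *Both parts of Theorem 1 hold for the Potts-glass network, with*
$$\alpha_c=\frac{(q-1)^2}{\Delta'_q},\qquad \Delta'_q=\mathbb E\min_{t\in\mathbb R}\Big[(t-g_1)^2+\sum_{l=2}^q(g_l-t)_+^2\Big].$$

Here $g$ may be taken in $\mathbb R^q$, since the selected state does not change when $(1,\dots,1)$ is added to the field. For $q=2$ we get $\alpha_c=2$. For $q=3$ the cone is a wedge of angle $2\pi/3$, so $\Delta'_3=5/6$ and $\alpha_c=24/5$. The estimates of Subsection 2.2 also give $\Delta'_q\sim2\ln q$.

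## 4 Conclusions

With its neurons and dynamics unchanged, PNN-II recalls exactly a number of patterns proportional to $N$, and $q^2/\Delta_q$ is the best possible coefficient. The optimal capacities of PNN-II and of the Potts-glass network are asymptotically equal for large $q$. Thus the factor of two between the Hebbian estimates in [1] does not survive optimization of the interconnections.

Our interconnections are not symmetric, and they are computed from all the patterns at once. Convergence is proved directly, without an energy function. The results are asymptotic in $N$, and the radius $\delta$ is not optimized. We do not claim that the dependence on $m$ in Theorem 2 is optimal.

## 5 Appendix

### 5.1 Notation and tools

Consider one neuron that receives input from $n$ others, where $n$ is proportional to $N$. Put $d=nr$ and $\gamma=\lim p/d$. Let $A$ be the $p\times d$ matrix whose row $A_\mu$ lists the vectors $x_j^\mu/\sqrt n$ of these inputs. Its rows have unit length and covariance $I/d$. Put $G=AA^T-I$.

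Let $Y$ be the $p\times r$ matrix whose rows $y_\mu$ are the required states of the neuron. It is independent of $A$. We collect the incoming weights in a $d\times r$ matrix $W$, so that the field on input $x$ is $W^Tx/\sqrt n$. Stability means
$$(AW)_\mu\in\operatorname{int}K_{y_\mu}\quad\text{for all }\mu.$$

The norm $\|\cdot\|$ is Euclidean (Frobenius for matrices). The abbreviation w.o.p. means with probability $1-O(N^{-D})$ for every $D$. Constants may depend on $\mathcal S$ and $\gamma$ unless called absolute. We use these standard facts [19].

- An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2L^2}$.
- The same holds, up to absolute constants, for a convex $L$-Lipschitz function of independent vectors of norm at most one (Talagrand's inequality).
- A matrix with $O(N)$ rows and columns, whose rows are independent, centered and uniformly subgaussian, has operator norm $O(\sqrt N)$ w.o.p. In particular $\|A\|_{\rm op}=O(1)$ w.o.p.

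### 5.2 Approximate solutions

For $R\ge1$ put $D_y=\{z\in y+K_y:|z|\le R\}$.

**Lemma 1.** *(a) If $\gamma\Delta<r$, there is $C_0$ such that for each $\lambda\in(0,1)$ and a suitable $R$,*
$$V:=\min_W\Big[\sum_\mu\mathrm{dist}^2\big((AW)_\mu,D_{y_\mu}\big)+\lambda\|W\|^2\Big]\le C_0\lambda p$$
*with probability $1-O(N^{-2})$.*

*(b) If $\gamma\Delta>r$, then $p^{-1}\inf\{\|A^TU\|^2:\ U_\mu\in y_\mu+K^*_{y_\mu}\text{ for all }\mu\}\to0$ in probability.*

*Proof.* **Step 1: a Gaussian iteration.** First let $A$ have independent $N(0,1/d)$ entries. We use a convergent message-passing iteration of the kind introduced by Bolthausen [20] and used for matrix iterates by Montanari and Zhou [21].

Let $f(z,y)\in\mathbb R^r$ be Lipschitz in $z$, with $f(Oz,Oy)=Of(z,y)$ for $O\in\Gamma$. Expectations below are over independent $g$ and uniform $y$. By (S), the matrices $\mathbb E\nabla f$ and $\mathbb E f(g,y)f(g',y)^T$ are scalar whenever $g,g'$ are jointly standard Gaussian with scalar cross-covariance. Define $\beta$ by $\beta I=\gamma\,\mathbb E\nabla f$, and suppose that a number $s$ satisfies
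$$s^2\gamma\,\mathbb E|f|^2=r.\tag{4}$$
Start from $U^{-1}=0$ and an independent standard Gaussian matrix $W^0$. With $f$ acting on rows, iterate
$$Z^t=AW^t-sU^{t-1},\qquad U^t=f(Z^t,Y),\qquad W^{t+1}=s(A^TU^t-\beta W^t).$$

The state evolution theorem [22] gives the following for each fixed $t$. The empirical laws of the rows of $(Z^t,Z^{t+1},Y)$ and of $(W^t,W^{t+1})$ converge in probability, together with their second moments, to the laws of $(g,g_{\rho_t},y)$ and $(g,g_{\rho_t})$. Here $g_\rho$ is standard Gaussian with cross-covariance $\rho I$ with $g$, and
$$\rho_0=0,\qquad \rho_{t+1}=\frac{\mathbb E f(g,y)\cdot f(g_{\rho_t},y)}{\mathbb E|f|^2}.$$
Expanding $f$ in Hermite polynomials and using $1-\rho^j\le j(1-\rho)$, we get
$$1-\rho_{t+1}\le(1-\rho_t)\,\frac{\mathbb E\|\nabla f\|^2}{\mathbb E|f|^2}.$$
Thus $\rho_t\to1$ provided that
$$\mathbb E\|\nabla f\|^2<\mathbb E|f|^2.\tag{5}$$

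**Step 2: choice of $f$.** For (a), take $s=1$ and $f=\Pi_{\kappa y+K_y}(z)-z$. The quantity $\mathbb E|f|^2$ is continuous in $\kappa$, equals $\Delta$ at $\kappa=0$, and tends to infinity. Hence Eq. (4) holds for some $\kappa>0$.

The matrix $-\nabla f$ is symmetric with spectrum in $[0,1]$. Moreover $f\in K_y^*$ and $f\perp z+f-\kappa y$. Gaussian integration by parts gives
$$\mathbb E\|\nabla f\|^2\le-\mathbb E\,g\cdot f=\mathbb E|f|^2-\kappa\,\mathbb E\,y\cdot f.$$
The last expectation is positive because $y$ is interior to $K_y$. This proves Eq. (5).

Row $\mu$ of $AW^t=(Z^t-Z^{t-1})+(Z^{t-1}+U^{t-1})$ lies within $|Z^t_\mu-Z^{t-1}_\mu|$ of $\kappa y_\mu+K_{y_\mu}$. Take $W=W^t/\kappa$, and choose first $t$ and then $R$ large. By dominated convergence in the limiting law, the sum of squared distances in $V$ is at most $\lambda p$ with probability tending to one. Also $\|W\|^2/p\to r/(\gamma\kappa^2)$, which does not depend on $\lambda$.

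For (b), take $f=\Pi_{\kappa y+K_y^*}(z)$ and $s=-1/\beta$, where $\beta=\gamma\,\mathbb E\,g\cdot f/r$. Equation (4) becomes
$$r\,\mathbb E|f|^2=\gamma(\mathbb E\,g\cdot f)^2.$$
At $\kappa=0$ both expectations equal $\Delta$, so the right side is larger. As $\kappa\to\infty$ the left side diverges, while $0\le\mathbb E\,g\cdot f=\mathbb E\operatorname{div}f\le r$. So there is a solution $\kappa>0$, and at it $\beta>0$.

Now $\nabla f$ is symmetric with spectrum in $[0,1]$, $f-z\in K_y$, and $f-z\perp f-\kappa y$. By Eq. (2),
$$\mathbb E\|\nabla f\|^2\le\mathbb E\,g\cdot f=\mathbb E|f|^2-\kappa\,\mathbb E\,y\cdot(f-g)<\mathbb E|f|^2 .$$
Since $A^TU^t=\beta(W^t-W^{t+1})$, the matrices $U^t/\kappa$ prove (b) for Gaussian $A$.

**Step 3: discrete patterns.** We use Lindeberg's method, as in [23]. Let $\xi_{ij}\in\mathbb R^r$ be independent, with each index taking $O(N)$ values. Either all are distributed as $y/\sqrt n$, or all as $N(0,I/d)$. The first two moments agree in the two cases. Consider
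$$H(\omega)=H_0(\omega)+\sum_i\phi_i\Big(\sum_jL_j(\omega)\xi_{ij}\Big).$$
Here $\omega$ takes $e^{O(N)}$ values, $H_0$ is nonrandom, and the $L_j(\omega)$ are uniformly bounded linear maps into a space of fixed dimension. The functions $\phi_i\ge0$ have uniformly bounded values at zero and uniformly bounded second and third derivatives. We claim that $\mathbb E\min H$ differs by $o(N)$ between the two cases.

Replace the minimum by $-\vartheta^{-1}\ln\sum_\omega e^{-\vartheta H}$, at a cost $O(N/\vartheta)$. Since $|\nabla\phi_i|^2\le C\phi_i$, the third derivatives of this expression in $\xi_{ij}$ are bounded by $C_\vartheta\langle1+\phi_i^{3/2}\rangle$, where $\langle\cdot\rangle$ is the Gibbs average. The factor $e^{-\vartheta\phi_i}$ decreases in $\phi_i$. So, by Chebyshev's association inequality, this average can only increase when the term $\phi_i$ is deleted from $H$.

The Gibbs measure after deletion is independent of $(\xi_{ij})_j$. For each fixed $\omega$, the argument of $\phi_i$ has bounded moments, also when one block is multiplied by a number in $[0,1]$. By Taylor's formula, exchanging one block therefore costs $O_\vartheta(N^{-3/2})$. Exchanging all blocks costs $O_\vartheta(\sqrt N)$. Letting $\vartheta\to\infty$ after $N\to\infty$ proves the claim.

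We apply the claim conditionally on $Y$. In (a), let $\omega=W$ have entries in a fixed finite grid containing $0$. Take $H_0=\lambda\|W\|^2$ and
$$\phi_\mu(z)=\mathbb E\,\mathrm{dist}^2(z+\sqrt\lambda\,g,D_{y_\mu}).$$
The squared distance is convex with a 2-Lipschitz gradient. Hence $\phi_\mu$ exceeds it by an amount in $[0,r\lambda]$ and has the required derivative bounds.

In (b), let $\omega=U$ have row $\mu$ in a fixed finite subset of $y_\mu+K^*_{y_\mu}$ containing $y_\mu$. Take $H=\|A^TU\|^2$, which is a sum over the input neurons.

The row laws of the Gaussian solutions converge with second moments. So, for sufficiently large and fine finite sets, rounding changes these solutions by an arbitrarily small multiple of $\sqrt N$. The choices $W=0$ and $U=Y$ show that $\min H/N$ is uniformly integrable. We conclude that for discrete $A$ part (b) holds, and that $\mathbb EV\le(C_0-1)\lambda p$ for large $N$, with $C_0$ independent of $\lambda$.

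**Step 4: concentration.** Let $V_{-\mu}$ and $W_{-\mu}$ be the minimum and the minimizer when pattern $\mu$ is omitted. Comparison with $W=0$ gives $\|W_{-\mu}\|^2\le p/\lambda$, and
$$0\le V-V_{-\mu}\le(1+|W_{-\mu}^TA_\mu|)^2 .$$
Since $W_{-\mu}$ is independent of $A_\mu$, the right side has bounded fourth moment. So do the martingale differences of $V$ obtained by revealing the patterns one at a time. Burkholder's inequality gives $\mathbb E(V-\mathbb EV)^4=O(N^2)$, and (a) follows. ∎

### 5.3 Proof of Theorem 1(ii)

**Lemma 2.** *If $\gamma>1$, then for some $c>0$, with probability tending to one, $\|Aw\|_1\ge c\sqrt p\,\|w\|$ for all $w\in\mathbb R^d$.*

*Proof.* We use the decomposition of the sphere from [24]. Put $\psi(w)=\sqrt d\,\|Aw\|_1/p$. W.o.p. this function is $L$-Lipschitz for a constant $L$.

For unit $w$, the variable $\sqrt d\,A_\mu\cdot w$ has variance one and bounded fourth moment. Its absolute mean is therefore at least some $4c_1>0$, and $\Pr\{\psi(w)<3c_1\}\le e^{-c_2p}$. For small $\vartheta>0$, the unit vectors supported on $\vartheta n$ blocks have a $(c_1/L)$-net of size at most $e^{c_2p/2}$. Hence $\psi\ge c_1$ within distance $c_1/L$ of these vectors.

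For any other unit $w$, delete its $\vartheta n$ largest blocks. The remainder has norm at least $c_1/2L$, and its blocks have norm $O(n^{-1/2})$. The Berry–Esseen theorem gives $\Pr\{|\sqrt d\,A_\mu\cdot w|\le t\}\le C_1t$ for fixed $t>0$ and large $N$, with $C_1$ independent of $t$.

Choose $\varepsilon>0$ with $(1-\varepsilon)\gamma>1$. Then, for $C_1t<1$,
$$\Pr\{\psi(w)\le\varepsilon t\}\le2^p(C_1t)^{(1-\varepsilon)p}.$$
These vectors $w$ have an $(\varepsilon t/2L)$-net of size at most $(6L/\varepsilon t)^d$. For small $t$ the union bound tends to zero, and $\psi\ge\varepsilon t/2$ on all of them. ∎

Now let $\alpha>r^2/\Delta$ and consider one neuron, with $n=N-1$. Then $\gamma=\alpha/r>r/\Delta\ge1$. Take $U$ from Lemma 1(b), with $\|A^TU\|=o(\sqrt p)$. If $(AW)_\mu\in K_{y_\mu}$ for all $\mu$, then Eq. (2) and Lemma 2 give
$$\|A^TU\|\,\|W\|\ge\sum_\mu U_\mu\cdot(AW)_\mu\ge\sum_\mu y_\mu\cdot(AW)_\mu\ge c'\sqrt p\,\|W\| .$$
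Hence $W=0$, and the patterns are not stable. ∎

### 5.4 Three lemmas for exact recall

The first lemma turns an approximate solution into an exact one. Repairing a small set of constraints is an idea of Kim and Roche [25], also used in [14]. We carry it out by iterative soft thresholding [26], because we need the repair to be Lipschitz.

Let $\mathrm{sh}_\tau(z)=z(1-\tau/|z|)_+$ act on rows. Let $\|\Xi\|_{[k]}$ be the largest norm of a submatrix of at most $k$ rows of $\Xi$. Put $k_0=\lfloor c_0n/\ln(e+p/n)\rfloor$, with a small absolute constant $c_0$.

**Lemma 3.** *W.o.p., $\|G_{SS}\|_{\rm op}\le1/2$ for all sets $S$ of at most $4k_0$ patterns. On this event, for every $\tau>0$ there is a map $\mathcal C$, defined on matrices $\Xi$ with $p$ rows and $\|\Xi\|\le\tau\sqrt{k_0}/2$, such that*
$$\max_\mu|(A\,\mathcal C(\Xi)-\Xi)_\mu|\le\tau,\qquad\|\mathcal C(\Xi)-\mathcal C(\Xi')\|\le3\|\Xi-\Xi'\|_{[2k_0]}.$$
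*Also $\mathcal C(\Xi O)=\mathcal C(\Xi)O$ for orthogonal $O$, and in particular $\mathcal C(0)=0$.*

*Proof.* For a unit vector $u$, $\|A^Tu\|^2$ is the average of $n$ independent variables $|\sum_\mu u_\mu x_j^\mu|^2$ of mean one. Hoeffding's inequality in Hilbert space [27] gives $\Pr\{|\sum_\mu u_\mu x_j^\mu|>t\}\le2e^{-t^2/2}$. By Bernstein's inequality, $|u^TGu|\le1/4$ outside probability $2e^{-cn}$, with $c$ absolute. The $(1/4)$-nets on all supports of size at most $4k_0$ contain at most $e^{cn/2}$ points if $c_0$ is small. This proves the first assertion.

Consider the map $U\mapsto\mathrm{sh}_\tau(\Xi-GU)$ on the closed set of matrices with at most $k_0$ nonzero rows and $\|U\|\le2\|\Xi\|$. On this set,
$$\|\Xi-GU\|_{[k_0]}\le2\|\Xi\|\le\tau\sqrt{k_0}.$$
So fewer than $k_0$ rows survive the thresholding, and the set is mapped into itself.

Two matrices and their two images together occupy at most $4k_0$ rows. Since $\mathrm{sh}_\tau$ is 1-Lipschitz, the map is a contraction with factor $1/2$. Let $U(\Xi)$ be its fixed point, and put $\mathcal C(\Xi)=A^TU(\Xi)$. The fixed-point equation shows that each row of $U+GU-\Xi=A\,\mathcal C(\Xi)-\Xi$ has norm at most $\tau$.

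For two fixed points,
$$\|U-U'\|\le\|\Xi-\Xi'\|_{[2k_0]}+\tfrac12\|U-U'\|.$$
The Lipschitz bound follows because $2\sqrt{3/2}<3$. Equivariance follows from uniqueness. ∎

We also need the weights of different neurons to respond almost independently to a given error. Lipschitz dependence on $Y$ is not enough for this, since nonconvex Lipschitz functions of discrete variables need not concentrate. We therefore split $Y$ into two dependent parts, each of which is a Lipschitz image of a Gaussian vector. Splittings in a similar spirit arise in Talagrand's convexity problem.

**Lemma 4.** *Let $\chi_\mu$ be i.i.d. and independent of $Y$. Suppose each is uniform on $[0,1]$ with probability $\eta$, and otherwise equals a fixed endpoint of this interval. Let $\Theta$ have rows $\chi_\mu y_\mu$. Let $F$ be an $L$-Lipschitz map from a $\Gamma$-invariant set $\Omega$ to matrices with $r$ columns, with $F(\Theta O)=F(\Theta)O$ for $O\in\Gamma$. Then for every unit $v$ and every $l$,*
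$$\Pr\{\Theta\in\Omega,\ |v^TF(\Theta)e_l|>t\}\le2\exp\Big(-\frac{\eta^2t^2}{8|\mathcal S|^2L^2}\Big).$$

*Proof.* Traverse each segment $[0,y]$, $y\in\mathcal S$, out and back at speed $2|\mathcal S|/\eta$. Pause for time $(1-\eta)/|\mathcal S|$ at its appropriate endpoint. The total time is one, and the position at a uniform time has the law of $\chi_\mu y_\mu$. The Gaussian distribution function is 1-Lipschitz, so $\Theta$ has the law of a $(2|\mathcal S|/\eta)$-Lipschitz image of a standard Gaussian vector.

Extend $F$ to all matrices by Kirszbraun's theorem, and average $F(\Theta O)O^{-1}$ over $\Gamma$. The resulting extension is $L$-Lipschitz and equivariant, so by (S) its mean is zero. Gaussian concentration completes the proof. ∎

In both learning rules we divide the neurons into a fixed number $B$ of nearly equal groups. Each neuron receives input only from the other groups, so $n/N\to1-1/B$. The neurons of one group share the matrix $A$. Their matrices $Y$ and their auxiliary random numbers are independent, so their weights are independent given $A$.

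The next lemma is an expansion argument in the manner of [5].

**Lemma 5.** *Suppose that for every neuron and every fixed $v\ne0$,*
$$\Pr\{|W^Tv|_\infty>\tau_0\sqrt n\mid A\}\le4r\exp\Big(-\frac N{\Lambda\|v\|^2}\Big).\tag{6}$$
*Let $\delta\in(0,1)$ satisfy $3\delta\ln(5|\mathcal S|^2/\delta)\le1/(32\Lambda B)$. Then w.o.p. the following holds. Any pattern whose fields remain interior to their cones under all perturbations of maximum norm at most $\tau_0$ is $\delta$-attracting.*

*Proof.* Let $1\le k\le\delta N$. Let $v,v'\in(\mathcal S-\mathcal S)^N$ each have at most $k$ nonzero blocks. Let $v^{(i)}$ agree with $v'$ before position $i$ and with $v$ after it. Call neuron $i$ *affected* if adding $v^{(i)}$ to the network state changes its field by more than $\tau_0$ in maximum norm.

If more than $k/2$ neurons are affected, then some group contains at least $\lceil k/2B\rceil$ of them. We have $\|v^{(i)}\|^2\le8k$. By Eq. (6) and conditional independence, a prescribed set of $\lceil k/2B\rceil$ neurons in one group is affected with probability at most $(4r)^ke^{-N/(16\Lambda B)}$.

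There are at most $(eN/k)^{3k}|\mathcal S|^{4k}$ choices of $v$, $v'$ and this set. Since $r\le|\mathcal S|$, the total probability is at most
$$(5|\mathcal S|^2N/k)^{3k}e^{-N/(16\Lambda B)}\le e^{-N/(32\Lambda B)}.$$
Summing over $k$, we find that w.o.p. no such pair $v,v'$ affects more than $k/2$ neurons.

Now start from a state with $k\ge1$ errors, and let $v$ be its difference from the pattern. In a parallel pass, every neuron that ends in error is affected by the pair $(v,v)$. In a sequential pass, suppose that more than $k/2$ neurons end in error. Let $v'$ record the errors of the first $\lfloor k/2\rfloor+1\le k$ of them. Each of these neurons saw the pattern plus $v^{(i)}$, so each is affected. This is a contradiction. ∎

### 5.5 Proof of Theorem 1(i)

Choose $B$ so large that $\gamma=\alpha/(r(1-1/B))$ satisfies $\gamma\Delta<r$. Choose $\tau>0$ so that the closed ball of radius $3\tau$ about $y$ is interior to $K_y$. The constants $\lambda$, $R$ and $\eta$ are fixed below.

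**The rule.** Each neuron draws independent numbers $\chi_\mu$, equal to $1$ with probability $1-\eta$ and otherwise uniform on $[0,1]$. Let $\Theta$ have rows $\chi_\mu y_\mu$, and put $\Theta'=Y-\Theta$. Define
$$W_0(\Theta)=\arg\min_W\Big[\sum_\mu\mathrm{dist}^2\big((AW)_\mu,\chi_\mu D_{y_\mu}\big)+\lambda\|W\|^2\Big],$$
$$\Xi(\Theta)_\mu=\Pi_{\chi_\mu D_{y_\mu}}\big((AW_0)_\mu\big)-(AW_0)_\mu .$$
The weights are
$$W=W_0(\Theta)+\mathcal C(\Xi(\Theta))+\mathcal C(\Theta').\tag{7}$$
We declare failure, and put $W=0$, if $A$ violates its norm bound or the event of Lemma 3, or if an argument of $\mathcal C$ is outside its domain.

The minimization is smooth and strongly convex with bounded condition number, and $\mathcal C$ is computed by a contraction. Both iterations converge geometrically. The margin below is strict, so polynomially small numerical errors are harmless.

**Stability.** We have $\mathrm{dist}(z,\chi D_y)\le\mathrm{dist}(z,D_y)+R(1-\chi)$, and w.o.p. at most $2\eta p$ of the $\chi_\mu$ differ from $1$. By Lemma 1(a), with probability $1-O(N^{-2})$,
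$$\|\Xi\|^2\le2C_0\lambda p+4R^2\eta p,\qquad\|\Theta'\|^2\le2\eta p .$$
The ratio $k_0/p$ has a positive limit. Choose $\lambda$ small, then $R$ from Lemma 1, then $\eta$ small, so that both bounds are below $\tau^2k_0/4$. With probability $1-O(1/N)$, no neuron fails.

By Lemma 3, $(AW)_\mu$ is then within $2\tau$ of
$$\chi_\mu D_{y_\mu}+(1-\chi_\mu)y_\mu\subset y_\mu+K_{y_\mu}.$$
It remains interior to $K_{y_\mu}$ under perturbations of maximum norm at most $\tau_0=\tau/\sqrt r$.

**Attraction.** We first show that $\Pi_{\chi D_y}(z)$ is Lipschitz in $\chi y$, uniformly in $z$. Let $P=\chi u$ and $P'=\chi'u'$ be the projections of $z$ onto $\chi D_y$ and $\chi'D_y$, with $\chi,\chi'>0$. Adding their variational inequalities gives $(P'-P)\cdot(u'-u)\le0$. Since
$$P'-P=\chi(u'-u)+(\chi'-\chi)u',$$
we get $|P'-P|\le R|\chi'-\chi|$. This bound is immediate if $\chi$ or $\chi'$ is zero. For different states $y\ne y'$, we have $|P-P'|\le R(\chi+\chi')\le CR|\chi y-\chi'y'|$.

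The minimizer satisfies $\lambda W_0=A^T\Xi$. Subtract these equations for $\Theta$ and $\tilde\Theta$, and take the scalar product with the difference of the minimizers. Since $z\mapsto z-\Pi_D(z)$ is monotone,
$$\|W_0(\Theta)-W_0(\tilde\Theta)\|\le CR\lambda^{-1}\|A\|_{\rm op}\|\Theta-\tilde\Theta\| .$$
Thus $W_0$ and $\Xi$ are Lipschitz, with constants independent of $N$. They are also equivariant.

Equation (7) therefore writes $W$ as a Lipschitz equivariant function of $\Theta$ plus one of $\Theta'$, each on a $\Gamma$-invariant domain. Apply Lemma 4 to the two terms separately and take a union bound. Their dependence on each other plays no role. This gives Eq. (6) with $\Lambda$ independent of $N$, and Lemma 5 completes the proof. ∎

### 5.6 Proof of Theorem 2

Here we track the dependence on $q$. Put $Q=Cq$, with $C$ large, and
$$B=\lceil2/\varepsilon\rceil,\qquad t=\frac{1-\varepsilon/8}4,\qquad\tau=\frac{\varepsilon m_*}{100},\qquad c_\varepsilon=\frac{\varepsilon^2}{400}.$$
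Then
$$\sigma^2:=\lim\frac p{nq^2}\le\frac{(1-\varepsilon/2)m_*^2}{2\ln Q}\le1.\tag{8}$$

**The rule.** We construct each column $w$ of $W$ separately. For frequency $l$, let $I$ be the set of patterns with $y_\mu=\pm e_l$. Draw independent $\chi_\mu$, uniform on $[0,1]$. Define vectors in $\mathbb R^p$ by
$$\theta_\mu=\chi_\mu\,y_\mu\cdot e_l,\qquad\theta'_\mu=(1-\chi_\mu)\,y_\mu\cdot e_l,\qquad\Xi=-\mathrm{sh}_t(G\theta),\qquad\Xi'=-\mathrm{sh}_t(G\theta').$$
The column is the Hebbian one plus a correction:
$$w=A^T(\theta+\theta')+w',\qquad w'=\mathcal C(\Xi)+\mathcal C(\Xi').$$

We declare failure, and put all $w=w'=0$ for this neuron, unless the event of Lemma 3 holds and, for every $l$,
$$\|A_I\|_{\rm op}\le C_2,\qquad\|\Xi\|^2,\ \|\Xi'\|^2\le nQ^{-1-c_\varepsilon}.\tag{9}$$
Here $A_I$ consists of the rows in $I$, and $C_2$ is an absolute constant. Since $k_0\ge cn/\ln Q$ with $c$ absolute, Eq. (9) puts $\Xi$ and $\Xi'$ in the domain of $\mathcal C$ when $C$ is large.

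**No neuron fails.** Given the frequencies, the nonzero entries of $A_I$ are independent signs times $n^{-1/2}$. Its rows have norm one, and w.o.p. its columns have squared norm at most $\sigma^2+o(1)$. Bandeira and van Handel [28] bound the expected norm of such a matrix by an absolute constant times the sum of three terms: the largest row norm, the largest column norm, and $\sqrt{\ln N}$ times the largest entry. Together with Talagrand's inequality, this gives the first bound in Eq. (9) w.o.p.

Let $\tilde A_\mu$ be the normalized input from the distorted pattern $\mu$. Hoeffding's and Bernstein's inequalities give, w.o.p. and uniformly in $\mu$,
$$\tilde A_\mu\cdot A_\mu=m+o(1),\qquad\max_{\nu\ne\mu}|\tilde A_\mu\cdot A_\nu|=o(1),\qquad\sum_{\nu\ne\mu}(\tilde A_\mu\cdot A_\nu)^2=q\sigma^2+o(1).\tag{10}$$
The last two relations also hold with $A_\mu$ in place of $\tilde A_\mu$.

The $\theta_\nu$ are independent, centered and bounded, with variance $1/3q$. Hence, given such an $A$, the variable $(G\theta)_\mu$ converges to $N(0,\sigma^2/3)$ uniformly in $\mu$, with bounded fourth moments. By Eq. (8),
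$$e^{-3t^2/2\sigma^2}\le Q^{-3(1+\varepsilon/4)}\le Q^{-3-c_\varepsilon}.$$
Therefore $\mathbb E(\|\Xi\|^2\mid A)\le(\tfrac13+o(1))\,nQ^{-1-c_\varepsilon}$. The norm $\|\Xi\|$ is the distance from $G\theta$ to a cube, so it is a convex $O(1)$-Lipschitz function of $\theta$. Talagrand's inequality gives the remaining bounds in Eq. (9) w.o.p., the case of $\Xi'$ being identical.

**Attraction.** By construction,
$$|(Aw)_\mu-y_\mu\cdot e_l|\le2(t+\tau)\le\tfrac12-\tfrac{\varepsilon}{20}.$$
The fields therefore tolerate perturbations of maximum norm $\tau_0=\varepsilon/40$.

Condition on $A$ and on the frequencies of the $y_\mu$. For $u$ supported on $I$, Lemma 3 and Eq. (9) give
$$\|Gu\|_{[2k_0]}\le(\sqrt{3/2}\,C_2+1)\|u\| .$$
So the maps $\theta\mapsto\mathcal C(\Xi)$ and $\theta\mapsto A^T\theta+\mathcal C(\Xi)$ are odd, with absolute Lipschitz constants on the set allowed by Eq. (9). Apply Lemma 4 to the coordinates in $I$, with state set $\{\pm1\}$ and $\eta=1$, and do the same for $\theta'$. A union bound over $l$ gives Eq. (6), with $\Lambda$ depending only on $\varepsilon$. By Lemma 5, all patterns are $\delta$-attracting with $\delta=c(\varepsilon)/\ln Q$.

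**The first pass.** Fix $\mu$. The amplitude at frequency $l$ on the distorted input is
$$\tilde A_\mu\cdot w=(m+o(1))\,y_\mu\cdot e_l+Z_l+m\,A_\mu\cdot w'+\zeta\cdot w',$$
where
$$Z_l=\sum_{\nu\ne\mu}(\tilde A_\mu\cdot A_\nu)\,y_\nu\cdot e_l,\qquad\zeta=\tilde A_\mu-mA_\mu .$$
Call a neuron *good* if it satisfies four conditions:

1. $|Z_l|\le\varepsilon m_*/20$ at its correct frequency.
2. $|Z_l|\le(1-\varepsilon/8)m_*$ at all other frequencies.
3. $\Xi_\mu=\Xi'_\mu=0$ at all frequencies.
4. $|\zeta\cdot w'|\le\tau$ at all frequencies.

Condition 3 and Lemma 3 give $|A_\mu\cdot w'|\le2\tau$. For a good neuron, the correct amplitude has the correct sign and modulus at least $(1-0.08\varepsilon)m_*-o(1)$. All other amplitudes have modulus at most $(1-0.095\varepsilon)m_*$. So a good neuron is updated correctly.

By Eq. (10), each $Z_l$ converges to $N(0,\sigma^2)$. By Eq. (8), conditions 1–3 together fail with probability at most
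$$2Q^{-c_\varepsilon}+2qQ^{-1-\varepsilon/4}+4qQ^{-3-c_\varepsilon}+o(1)\le8Q^{-c_\varepsilon}+o(1).$$
Given $A$ and $\tilde A_\mu$, these failures are independent within a group. W.o.p. they involve at most $9Q^{-c_\varepsilon}N$ neurons in total.

For condition 4, let $M$ have as rows the vectors $w'$ for all neurons of one group and all frequencies. Lemma 3 and Eq. (9) give $\|M\|^2\le36NnQ^{-c_\varepsilon}$. For each frequency, the rows are independent and symmetric given $A$, and they are subgaussian by Lemma 4. Hence $\|M\|_{\rm op}=O(\sqrt N)$ w.o.p.

Given the patterns and weights, $\zeta$ has independent centered blocks and covariance at most $I/n$. Thus $\mathbb E\|M\zeta\|^2\le36NQ^{-c_\varepsilon}$. Also $\|M\zeta\|$ is a convex $O(1)$-Lipschitz function of the distorted neuron states. Therefore $\|M\zeta\|^2\le37NQ^{-c_\varepsilon}$ w.o.p., and condition 4 fails for at most $37NQ^{-c_\varepsilon}/\tau^2$ neurons of the group.

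The first pass thus leaves at most $(9+37B/\tau^2)\,Q^{-c_\varepsilon}N$ errors. For $C=C(\varepsilon,m)$ large, this is below $\delta N$ for every $q$. The estimates hold w.o.p., hence simultaneously for all $\mu$. Each further pass halves the number of errors, which proves the theorem. ∎
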